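# A short proof of the parametrized Yeo theorem for locally colored graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Guardia, Laurent, Tortora de Falco and Vaux Auclair generalized Yeo's theorem on alternating cycles and used the result to sequentialize proof nets. Their theorem says that, in a locally colored graph without alternating cycles, the maximal elements of a certain order give splitting vertices. Their proof minimizes the number of cusps of a cycle and compares cusp counts after surgery. We give a shorter proof with no minimization and no counting. We take any cycle showing that a vertex is not splitting, and look at an edge where it leaves a reachability set. The same two lemmas prove their second, more general theorem, which allows some alternating cycles.

## 1. Introduction

### 1.1 Definitions

Graphs are finite and loopless, and may have parallel edges. As in [1], edges with fewer than two ends are allowed; they lie on no path or cycle. The vertices of a path are distinct, and a single vertex is a *trivial* path. Two parallel edges form a cycle. We write $p[x,y]$ for a subpath, $\bar p$ for the reverse of $p$, and $pq$ for concatenation.

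A *local coloring* gives each edge $e$ a color $c(e,x)$, from a finite set, at each of its ends $x$. Two distinct edges with the same color $\beta$ at $u$ form a *cusp* at $u$, and $(u,\beta)$ is then a *cusp-point*. A path or cycle is *alternating* (cusp-free) if it contains no cusp. A vertex $v$ is *splitting* if every cycle through $v$ has a cusp at $v$.

The *first color* of a nontrivial path is the color of its first edge at its first vertex. The *last color* is defined symmetrically. A path with last vertex $u$ and last color $\beta$ *arrives at* $(u,\beta)$.

Let $a=(v,\alpha)$ be any vertex-color pair. An *$a$-path* is a nontrivial alternating path from $v$ whose first color is **not** $\alpha$. Let $R(a)$ be the set of last vertices of $a$-paths. Then $v\notin R(a)$, and every other vertex of an $a$-path lies in $R(a)$. The relation studied in [1] is
$$a\lhd b \iff \text{some $a$-path arrives at $b$ and has no vertex in } R(b).$$
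Such a path *witnesses* $a\lhd b$. A set $P$ of pairs *dominates cusp-points* if every cusp-point $b$ satisfies $b\in P$ or $b\lhd d$ for some $d\in P$.

### 1.2 The theorems

The main theorem of [1, §3], called "Parametrized Local Yeo" there, is the following.

**Theorem A.** *Let $G$ be a locally colored graph with no alternating cycle, and let $P$ dominate cusp-points. If $(v,\alpha)$ is $\lhd$-maximal in $P$, then $v$ is splitting.*

For the additive proof nets of Hughes and van Glabbeek [4], it is extended in [1, §8]. Call a connected component of the union of all alternating cycles a *cluster*. Clusters are the "maximal connected unions of cusp-free cycles" of [1].

**Theorem B.** *Let $G$ be a locally colored graph. Suppose each cluster $\Omega$ is given an edge $e_\Omega$ with ends $l_\Omega\in\Omega$ and $w_\Omega\notin\Omega$ such that*

- *(H1) $(l_\Omega,c(e_\Omega,l_\Omega))$ is not a cusp-point;*
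- *(H2) $b_\Omega:=(w_\Omega,c(e_\Omega,w_\Omega))$ is a cusp-point.*

*Let $P$ dominate cusp-points and contain none of the pairs $(l_\Omega,c(e_\Omega,l_\Omega))$. If $(v,\alpha)$ is $\lhd$-maximal in $P$, then $v$ is splitting.*

### 1.3 Previous proofs

Yeo [10] proved that a nonempty edge-colored graph with no alternating cycle has a splitting vertex. Grossman and Häggkvist [3] had treated two colors. Szeider [8] showed that Yeo's theorem is equivalent to several others, including Kotzig's theorem on unique perfect matchings and a theorem of Shoesmith and Smiley [7].

We know two later short proofs of Yeo's theorem. Nenashev [6] analyzes a minimal counterexample in four cases, ending with an edge count. Li and Ning [5] saturate the graph with new edges, find a cycle in an auxiliary digraph, and make an extremal choice along the resulting closed walk. These proofs give the existence of a splitting vertex, not Theorem A. The authors of [1] remark that it seems difficult to reduce the parametrized statement to the unparametrized one.

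The only previous proofs of Theorems A and B that we know are those of [1]. For Theorem A, one chooses a cycle with the fewest cusps among the cycles through $v$ with no cusp at $v$. A path returning to this cycle from its first cusp is excluded by the *cusp minimization* lemma. That lemma normalizes the orientation, builds two further cycles, and compares the cusp counts of all three. As noted in [1], the idea is close to that of [7]. Theorem B needs a second and longer minimization result, about a cycle with three further paths attached.

### 1.4 What is new

We prove Theorems A and B at full strength, using no outside result.

The new step is Lemma 2. It finds the required cusp-point on an **arbitrary** cycle through $v$ with no cusp at $v$, after which the cycle is discarded. No extremal cycle or path is chosen, no cusps are counted, and the graph is never modified. The only exchange argument left is the rerouting of one path in Lemma 3. Both minimization results of [1] become unnecessary. The proof also yields a simpler description of $\lhd$ (Corollary 6).

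Several ingredients are classical. Vertices that alternating paths reach in only one color appear in Tutte's work on factors [9]. The rerouting amounts to going round a blossom the other way [2]. Yeo's original proof, as we recall it, uses both ideas, as well as sets of vertices reachable with a given first color. It keeps one root fixed, takes a longest path to a vertex reached in only one color, and then needs a second exchange argument involving three paths. We put the root at the non-splitting vertex itself, which avoids those last two steps.

Lemmas 1, 4 and 5 and Case 1 of Theorem B have counterparts in [1]. They are proved in full here.

## 2. Proof of Theorem A

**Lemma 1.** *The relation $\lhd$ is a strict partial order.*

*Proof.* It is irreflexive because a nontrivial path has distinct ends. Let $p$ witness $a\lhd b$. Any $b$-path $q$ meets $p$ only in its first vertex and makes no cusp there, so $pq$ is an $a$-path. Thus $a\lhd b$ implies $R(b)\subseteq R(a)$. If $q$ witnesses $b\lhd d$, then $R(d)\subseteq R(b)$, so $R(d)$ misses $p$ as well as $q$. Hence $pq$ witnesses $a\lhd d$. ∎

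So if $P$ dominates cusp-points, a pair lying below a cusp-point is not maximal in $P$. For both theorems it therefore suffices to show:

> (∗) If $a=(v,\alpha)\in P$ and $v$ is not splitting, then $a\lhd b$ for some cusp-point $b$.

Fix a vertex $v$ and a color $\gamma$. A *rooted path* is a nontrivial alternating path from $v$ whose first color **is** $\gamma$. A pair $(u,\beta)$ is *forced* if some rooted path ends at $u$ and every rooted path ending at $u$ has last color $\beta$.

**Lemma 2.** *Suppose $v$ lies on no alternating cycle. Let $C$ be a cycle that leaves $v$ with color $\gamma$ and returns to $v$ with another color. Then there is a forced cusp-point $(u,\beta)$ with $u$ on $C$.*

*Proof.* Let $S$ be the set of last vertices of rooted paths. Rooted paths stay in $S\cup\{v\}$, and $v\notin S$. The first step of $C$ enters $S$ and its last step ends outside $S$. So some edge $f$ of $C$ leads from a vertex $u\in S$ to a vertex $u'\notin S$. Put $\beta=c(f,u)$, and let $p$ be any rooted path ending at $u$.

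- If $u'\ne v$, then $u'$ is not on $p$, so $pf$ is a path. It is not alternating, since $u'\notin S$.
- If $u'=v$, then $c(f,v)\neq\gamma$, so $f$ is not on $p$ and $pf$ is a cycle with no cusp at $v$. It is not alternating, by hypothesis.

In both cases the only place where $pf$ can have a cusp is $u$. So $(u,\beta)$ is a cusp-point and $p$ has last color $\beta$. ∎

**Lemma 3.** *Let $p$ be a rooted path arriving at $b=(u,\beta)$.*

1. *Let $q$ be a $b$-path that meets $p$ exactly in its two ends $u$ and $x$. Then $p[x,u]\,q$ is an alternating cycle, or $p[v,x]\,\bar q$ is a rooted path.*
2. *If $b$ is forced and $u$ lies on no alternating cycle, then $p$ misses $R(b)$.*

*Proof.* (1) The cycle $p[x,u]\,q$ can have a cusp only at $x$. If it has one, then $\bar q$ leaves $x$ with the same color as $p$ does. So $p[v,x]\,\bar q$ is alternating and has first color $\gamma$, also when $x=v$.

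(2) Otherwise some $b$-path returns to $p$. Cut it at its first return, and call the result $q$. By (1), $p[v,x]\,\bar q$ is a rooted path ending at $u$. Its last color is the first color of $q$, which is not $\beta$. So $b$ is not forced, a contradiction. ∎

**Proof of Theorem A.** We prove (∗). Since $v$ is not splitting, some cycle $C$ has two different colors at $v$. Let $\gamma$ be one of them with $\gamma\ne\alpha$, so that rooted paths are $a$-paths. Lemma 2 gives a forced cusp-point $b$. By Lemma 3(2), any rooted path arriving at $b$ witnesses $a\lhd b$. ∎

## 3. Proof of Theorem B

When a cluster $\Omega$ is fixed, write $e,l,w$ for $e_\Omega,l_\Omega,w_\Omega$. An alternating cycle that meets $\Omega$ lies in $\Omega$. Since $w\notin\Omega$, **no alternating cycle contains $e$**.

**Lemma 4.** *For distinct vertices $x,y$ of a cluster $\Omega$ and any color $\tau$, some $(x,\tau)$-path inside $\Omega$ ends at $y$.*

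*Proof.* Let $T$ consist of $x$ and the last vertices of $(x,\tau)$-paths inside $\Omega$. Let $D$ be an alternating cycle meeting $T$. If $x\in D$, take the trivial path at $z=x$. Otherwise take an $(x,\tau)$-path inside $\Omega$ that reaches $D$, and cut it at its first vertex $z$ on $D$.

The cycle $D$ has two colors at $z$. One of them differs from the last color of our path, or from $\tau$ if the path is trivial. Continuing along $D$ in that direction shows that every vertex of $D$ is in $T$. Since $\Omega$ is a connected union of alternating cycles, $T$ contains all its vertices. ∎

In particular, an alternating path from outside $\Omega$ that meets $\Omega$ can be *steered to $l$*. Cut it at its first vertex in $\Omega$. If that vertex is not $l$, continue inside $\Omega$ to $l$ by Lemma 4, taking for $\tau$ the last color so far. The result is an alternating path with the same first edge, and it stays in $\Omega$ once it has entered.

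**Lemma 5.** *$R(b_\Omega)$ misses $\Omega$.*

*Proof.* Otherwise steer a $b_\Omega$-path to $l$. The resulting path does not use $e$, since it leaves $w$ with another color. Adding $e$ closes a cycle with no cusp at $w$, and none at $l$ by (H1). This is an alternating cycle containing $e$, a contradiction. ∎

**Proof of Theorem B.** We prove (∗) for $a=(v,\alpha)$.

*Case 1: $v$ lies in a cluster $\Omega$.* If $v\ne l$, take an $a$-path to $l$ inside $\Omega$ by Lemma 4 and append $e$. By (H1), this is still an $a$-path. If $v=l$, then $\alpha\ne c(e,l)$ by the hypothesis on $P$, so $e$ alone is an $a$-path. In either case the path witnesses $a\lhd b_\Omega$ by Lemma 5, and $b_\Omega$ is a cusp-point by (H2).

*Case 2: $v$ lies in no cluster.* As in the proof of Theorem A, choose $\gamma\neq\alpha$ and obtain a forced cusp-point $b=(u,\beta)$ from Lemma 2. If $u$ lies in no cluster, Lemma 3(2) gives $a\lhd b$. So let $u$ lie in a cluster $\Omega$. We show that $a\lhd b_\Omega$, which suffices by (H2).

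> **Claim.** No rooted path has last edge $e$ and has $l$ as its only vertex in $\Omega$.

Suppose $s$ is such a path and ends at $l$. If $u=l$, then $\beta=c(e,l)$ because $b$ is forced, and this contradicts (H1). If $u\ne l$, Lemma 4 gives a $b$-path $r$ from $u$ to $l$ inside $\Omega$. By (H1), $s\bar r$ is a rooted path ending at $u$. Its last color is not $\beta$, again a contradiction. Here and below, "last edge $e$" in the Claim means $e$ traversed from $w$ to $l$, so the Claim is proved.

Take a rooted path to $u$ and steer it to $l$. Call the result $p$, and let $\delta$ be its last color. The last edge of $p$ is not $e$: either it lies in $\Omega$, or $l$ is the only vertex of $p$ in $\Omega$ and the Claim applies. By (H1), $\delta\ne c(e,l)$.

It remains to show that $p$ misses $\{w\}\cup R(b_\Omega)$, for then $pe$ witnesses $a\lhd b_\Omega$.

Suppose it does not. Go from $l$ along $e$ to $w$. If $w$ is not on $p$, continue along a $b_\Omega$-path that reaches $p$. Stop at the first vertex $x\neq l$ on $p$, and call the result $q$. By Lemma 5, all vertices of $q$ after the first lie outside $\Omega$. So $q$ is an $(l,\delta)$-path that meets $p$ exactly in its ends.

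No alternating cycle contains $e$, so Lemma 3(1) shows that $p[v,x]\,\bar q$ is a rooted path. Its initial part $p[v,x]$ misses $\Omega$, because $x\notin\Omega$ and $p$ stays in $\Omega$ once it has entered. This rooted path therefore ends with $e$ from $w$ to $l$, and $l$ is its only vertex in $\Omega$. That contradicts the Claim. ∎

## 4. Consequences

### A simpler description of the order

Without alternating cycles, the disjointness condition in the definition of $\lhd$ need only be checked at the first vertex of the path.

**Corollary 6.** *If $G$ has no alternating cycle, then*
$$(v,\alpha)\lhd(u,\beta)\iff u\in R(v,\alpha)\ \text{ and }\ v\notin R(u,\beta).$$
*In that case every $(v,\alpha)$-path ending at $u$ is a witness.*

*Proof.* The forward implication is immediate. Conversely, let $p$ be any $(v,\alpha)$-path ending at $u$, and let $\gamma$ be its first color. Every alternating path from $v$ to $u$ has last color $\beta$, since otherwise its reverse would put $v$ in $R(u,\beta)$. So $(u,\beta)$ is forced, and Lemma 3(2) applies to $p$. ∎

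### Yeo's theorem and proof nets

Since Theorems A and B are exactly the statements of [1], the consequences drawn from them there follow unchanged. We recall two for completeness and claim no novelty for these deductions.

**Yeo's theorem.** In a nonempty edge-colored graph without alternating cycles, let $P$ be the set of all pairs. Theorem A gives a splitting vertex $v$. No component of $G-v$ is joined to $v$ by edges of two colors, since two such edges would lie on a cycle with no cusp at $v$.

**Splitting vertices in multiplicative proof nets.** In such a net, every cycle contains both premises of some ⅋-vertex. At each vertex give the incident edges distinct colors, except that the two premises of a ⅋-vertex share a color. Keep one further color unused. There is then no alternating cycle.

If the net has a ⅋-vertex, taking $P$ to be the set of cusp-points gives a splitting ⅋-vertex.

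If the net has any vertex, let $P$ instead consist of the pairs $(v,\alpha)$ where $\alpha$ is not the color at $v$ of a conclusion of $v$. This set is nonempty and contains all cusp-points, so a maximal pair $(v,\alpha)$ has $v$ splitting. A conclusion $f$ of $v$ then lies on no cycle, because no other edge has its color at $v$. If $f$ were a premise of a vertex $u$, it would therefore witness $(v,\alpha)\lhd(u,c(f,u))\in P$, contradicting maximality. So $v$ is both splitting and terminal, which is what the usual induction for sequentialization requires [1, §6].
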